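\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pin}{\psi^{\mathrm{in}}}
\newcommand{\W}{\mathcal{W}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\Large{\textbf{Sharp Existence Conditions for the Discrete Nonlinear Breakage Equations without Mass Transfer}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small {\bf Abstract.} The discrete collisional breakage equations without mass transfer are shown to have a global mass-conserving mild solution for every symmetric collision kernel and every initial condition with finite mass, provided that the mean number of fragments per breakup stays away from one. This covers every actual splitting of a cluster into smaller ones. When the fragment distribution is only assumed to conserve matter, existence holds if the kernel grows at most linearly in each variable, or if the initial condition has a finite moment of order $i\ln i$. Non-existence results show that these three conditions are sharp. For kernels comparable to $j^\alpha k^\beta+j^\beta k^\alpha$ and fragment distributions independent of the collision partner, the initial data giving rise to a solution are identified exactly. Finally, mass-conserving classical solutions need not be unique, and the moment exponent in the known uniqueness theorem is optimal.}
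\end{quote}

\section{\textbf{Introduction}}\label{SEC1}

In collision-induced breakage, clusters made of finitely many identical units split when they meet other clusters. There is no mass transfer if each fragment comes from only one of the two colliding clusters, a situation studied by Cheng and Redner \cite{CR}. The number density $\psi_i(t)$ of clusters of size $i\ge1$ at time $t\ge0$ then solves
\begin{subequations}\label{EQ}
\begin{align}
\frac{d\psi_i}{dt}&=\sum_{j=i+1}^\infty\sum_{k=1}^\infty\varphi_{i,j;k}\Gamma_{j,k}\psi_j\psi_k-(1-\delta_{i,1})\sum_{k=1}^\infty\Gamma_{i,k}\psi_i\psi_k,\qquad i\ge1,\label{EQa}\\
\psi_i(0)&=\pin_i,\qquad i\ge1.\label{EQb}
\end{align}
\end{subequations}
The collision kernel $\Gamma_{j,k}$ is the rate at which $j$-clusters and $k$-clusters meet, and $\varphi_{i,j;k}$ is the mean number of $i$-clusters released by a $j$-cluster which is hit by a $k$-cluster. Throughout the paper we assume that
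\begin{equation}\label{SYM}
\Gamma_{j,k}=\Gamma_{k,j}\ge0,\qquad j,k\ge1,
\end{equation}
and that no matter is lost in a breakup:
\begin{equation}\label{LMC}
\varphi_{i,j;k}\ge0\quad(1\le i<j),\qquad\sum_{i=1}^{j-1}i\varphi_{i,j;k}=j,\qquad j\ge2,\ k\ge1.
\end{equation}

The mathematical study of collisional breakage starts with Lauren\c{c}ot and Wrzosek \cite{LW}, who couple it with coagulation; see \cite{BLL} for the general theory of such equations. Discrete breakage with mass transfer is treated in \cite{AGL2}, and with diffusion in \cite{DJ}. For the continuous model, existence and non-existence are studied in \cite{GL} for the kernels $x^\alpha y^\beta+x^\beta y^\alpha$, and product kernels with unrestricted growth at large sizes are considered in \cite{Ali}.

Two existence theorems are available for \eqref{EQ}. Both require constants $\alpha_0,\alpha_1\ge0$ such that
\begin{equation}\label{OLD1}
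\varphi_{i,j;k}\le\alpha_0+\alpha_1\varphi_{i,k;j},\qquad1\le i<j\le k.
\end{equation}
Ali, Giri, and Lauren\c{c}ot \cite[Theorem~2.1]{AGL1} handle all initial data with finite mass when $\Gamma_{j,k}\le Ajk$. Ali and Lauren\c{c}ot \cite[Theorem~1.4]{AL} allow any kernel satisfying \eqref{SYM}, but need
\begin{equation}\label{OLD2}
\sum_{i=1}^\infty G_0(i)\pin_i<\infty,\qquad\lim_{\zeta\to\infty}\frac{\zeta G_0'(\zeta)-G_0(\zeta)}{\zeta}=\infty,
\end{equation}
for some convex function $G_0$ with concave derivative. They point out that \eqref{OLD1} seems to be needed, and that \eqref{OLD2} leaves out some initial data with finite mass.

We show that \eqref{OLD1} can always be dropped. Whether \eqref{OLD2} can be dropped depends on the mean number of fragments
\begin{equation*}
n_{j,k}:=\sum_{i=1}^{j-1}\varphi_{i,j;k},\qquad j\ge2,\ k\ge1.
\end{equation*}
If $\varphi_{\cdot,j;k}$ is an average over actual partitions of $j$ into smaller integers, then $n_{j,k}\ge2$, and we shall see that finite mass is then enough. Assumption \eqref{LMC} alone only gives $n_{j,k}\ge j/(j-1)$, and in that generality solutions may fail to exist.

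For $\sigma\ge0$, let $Y_\sigma$ be the space of real sequences $\psi$ with $\|\psi\|_\sigma:=\sum_{i\ge1}i^\sigma|\psi_i|<\infty$, and let $Y_{\sigma,+}$ be its positive cone. For a sequence $w=(w_i)_{i\ge1}$ we put
\begin{equation*}
M_w(\psi):=\sum_{i=1}^\infty w_i\psi_i,\qquad D_{j,k}(w):=w_j-\sum_{i=1}^{j-1}\varphi_{i,j;k}w_i,\qquad j\ge2,\ k\ge1.
\end{equation*}
We denote by $\W$ the set of non-negative sequences $w$ such that $D_{j,k}(w)\ge0$ for all $j\ge2$ and $k\ge1$. By \eqref{LMC},
\begin{equation}\label{DW}
D_{j,k}(w)=\sum_{i=1}^{j-1}\Big(\frac{w_j}{j}-\frac{w_i}{i}\Big)i\varphi_{i,j;k},
\end{equation}
so that $\W$ contains every non-negative sequence $w$ for which $(w_i/i)_{i\ge1}$ is non-decreasing. For $T=\infty$, the following notion of solution is that of \cite[Definition~1.3]{AL}.

\begin{definition}\label{DEF}
Let $\pin\in Y_{1,+}$ and $T\in(0,\infty]$. A mild solution to \eqref{EQ} on $[0,T)$ is a sequence $\psi=(\psi_i)_{i\ge1}$ of non-negative functions such that $\sup_{t\in[0,T)}\|\psi(t)\|_1<\infty$ and, for all $i\ge1$ and $t\in(0,T)$,
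\begin{itemize}
\item[(i)] $\psi_i\in C([0,T))$;
\item[(ii)] $\sum_{j>i}\sum_{k\ge1}\varphi_{i,j;k}\Gamma_{j,k}\psi_j\psi_k$ and $\sum_{k\ge1}\Gamma_{i,k}\psi_i\psi_k$ belong to $L^1((0,t))$;
\item[(iii)] with $N_{j,k}(t):=\int_0^t\Gamma_{j,k}\psi_j(s)\psi_k(s)\,ds$,
\begin{equation}\label{IF}
\psi_i(t)=\pin_i+\sum_{j=i+1}^\infty\sum_{k=1}^\infty\varphi_{i,j;k}N_{j,k}(t)-(1-\delta_{i,1})\sum_{k=1}^\infty N_{i,k}(t).
\end{equation}
\end{itemize}
It is global if $T=\infty$. It is classical if the series in (ii) are continuous on $[0,T)$, in which case each $\psi_i$ is $C^1$ and \eqref{EQa} holds pointwise.
\end{definition}

Our main result is the following.

\begin{theorem}\label{TH1}
Assume \eqref{SYM} and \eqref{LMC}, and let $\pin\in Y_{1,+}$. Suppose that, for each $j\ge1$, at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $\liminf_{k\to\infty}n_{k,j}>1$;
\item[(b)] $\sup_{k\ge1}\Gamma_{j,k}/k<\infty$;
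\item[(c)] $\sum_{i\ge1}i\ln(i)\,\pin_i<\infty$;
\item[(d)] there is $w\in\W$, possibly depending on $j$, such that $M_w(\pin)<\infty$ and
\begin{equation}\label{CRIT}
\Gamma_{j,k}\le w_k+\Gamma_{j,k}D_{k,j}(w)\quad\text{for all sufficiently large }k.
\end{equation}
\end{itemize}
Then \eqref{EQ} has a global mild solution $\psi\in C([0,\infty),Y_1)$ which satisfies
\begin{equation}\label{MC}
\|\psi(t)\|_1=\|\pin\|_1,\qquad t\ge0,
\end{equation}
and
\begin{equation}\label{TAIL}
\sum_{i=r}^\infty v_i\psi_i(t)\le\sum_{i=r}^\infty v_i\pin_i,\qquad t\ge0,\ r\ge1,\ v\in\W.
\end{equation}
In particular, if $n_{j,k}\ge2$ for all $j\ge2$ and $k\ge1$, then such a solution exists for every kernel satisfying \eqref{SYM} and every $\pin\in Y_{1,+}$.
\end{theorem}

Each of (a), (b), and (c) will turn out to be a special case of (d).

\begin{remark}\label{RMK1}
\upshape
The limit in \eqref{OLD2} reads $\zeta\,(G_0(\zeta)/\zeta)'\to\infty$, whence $G_0(\zeta)/(\zeta\ln\zeta)\to\infty$. Case (c) therefore contains \cite[Theorem~1.4]{AL}, and case (b) covers the kernels of \cite[Theorem~2.1]{AGL1}, in both cases without \eqref{OLD1}.

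All the fragment distributions listed in \cite[Remark~1.1]{AL} satisfy (a), so that neither a growth condition nor a superlinear moment is needed for them. Indeed, when $\varphi_{i,j;k}$ is proportional to $i^\nu$, the number $n_{j,k}$ converges as $j\to\infty$ to $(\nu+2)/(\nu+1)$ if $\nu>-1$ and to $\infty$ if $\nu\le-1$. It also tends to $\infty$ when $\varphi_{i,j;k}$ is proportional to $2^{-i}$ or to $\delta_{i,1}$.

A simple law satisfying (a) but not \eqref{OLD1} is the one in which the smaller partner is shattered: $\varphi_{i,j;k}=j\delta_{i,1}$ for $k\ge j$ and $\varphi_{i,j;k}=2/(j-1)$ for $k<j$.
\end{remark}

To describe the obstruction to existence, we define two sequences $g^\pm$ by $g^\pm_1=0$ and
\begin{equation}\label{GDEF}
g_j^+=1+\sup_{k\ge1}\sum_{i=1}^{j-1}\varphi_{i,j;k}g_i^+,\qquad g_j^-=1+\inf_{k\ge1}\sum_{i=1}^{j-1}\varphi_{i,j;k}g_i^-,\qquad j\ge2.
\end{equation}
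They are finite by Lemma~\ref{LEM3} below. When $\varphi_{i,j;k}$ does not depend on $k$ they coincide, and their common value $g_j$ is the mean number of breakups needed to reduce a $j$-cluster to $1$-clusters.

\begin{theorem}\label{TH2}
Assume \eqref{SYM} and \eqref{LMC}, and let $\pin\in Y_{1,+}$. Suppose that there are real numbers $\alpha\le\beta$ and $0<A_0\le A_1$ such that
\begin{equation}\label{POW}
A_0\big(j^\alpha k^\beta+j^\beta k^\alpha\big)\le\Gamma_{j,k}\le A_1\big(j^\alpha k^\beta+j^\beta k^\alpha\big),\qquad j,k\ge1.
\end{equation}
\begin{itemize}
\item[(i)] If $\beta\le1$ or $\alpha>1$, then the conclusion of Theorem~\ref{TH1} holds.
\item[(ii)] Let $\alpha\le1<\beta$. If $M_{g^+}(\pin)<\infty$, then the conclusion of Theorem~\ref{TH1} holds. If $M_{g^-}(\pin)=\infty$, then \eqref{EQ} has no mild solution on $[0,T)$ for any $T>0$.
\end{itemize}
\end{theorem}

When $\varphi_{i,j;k}$ does not depend on $k$, Theorem~\ref{TH2} decides the existence question for all $\alpha$, $\beta$, and $\pin\in Y_{1,+}$. For general $\varphi$ it leaves open, in case (ii), the data with $M_{g^-}(\pin)<\infty=M_{g^+}(\pin)$. Notice that a larger kernel may restore existence: the kernel $j^2+k^2$ falls under (ii), whereas $j^2k^2$ falls under (i). The reason is that, for the latter, large clusters destroy each other before they can exhaust the small ones.

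The next result shows that the thresholds in (a), (b), and (c) cannot be lowered.

\begin{corollary}\label{COR}
\begin{itemize}
\item[(i)] Let $\Gamma_{j,k}=j^2+k^2$ and $\varphi_{i,j;k}=\frac{j}{j-1}\delta_{i,j-1}$. If $\pin\in Y_{1,+}$ does not satisfy {\upshape(c)}, then \eqref{EQ} has no mild solution on $[0,T)$ for any $T>0$.
\item[(ii)] Let $(\ell_j)_{j\ge1}$ be a non-decreasing unbounded sequence with $\ell_1\ge1$, and let $\Gamma_{j,k}=j\ell_j+k\ell_k$. There are $\pin\in Y_{1,+}$ and a fragment distribution satisfying \eqref{LMC} and $n_{j,k}\ge1+1/\ell_j$ for which \eqref{EQ} has no mild solution on $[0,T)$ for any $T>0$.
\item[(iii)] Assume \eqref{LMC} and that $\varphi_{i,j;k}$ does not depend on $k$. Given $\pin\in Y_{1,+}$, there is a global mild solution for every kernel satisfying \eqref{SYM} if and only if $M_g(\pin)<\infty$.
\end{itemize}
\end{corollary}

The fragment distributions in (i) and (ii) are bounded by $2$ and thus satisfy \eqref{OLD1}. Hence \cite[Theorem~1.4]{AL} becomes false if \eqref{OLD2} is simply deleted. Moreover, (c) characterizes the initial data for which \eqref{EQ} can be solved for all coefficients satisfying \eqref{SYM} and \eqref{LMC}.

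We turn to classical solutions. Theorem~\ref{TH1} also removes \eqref{OLD2} from \cite[Theorem~1.5]{AL}.

\begin{theorem}\label{TH3}
Assume \eqref{SYM}, \eqref{LMC}, and $\sup_{j>i,\,k\ge1}\varphi_{i,j;k}<\infty$ for each $i\ge1$. Let $\Lambda\in\W$ and $\pin\in Y_{1,+}$ be such that $\Gamma_{j,k}\le\Lambda_j\Lambda_k$ for all $j,k\ge1$ and $M_\Lambda(\pin)<\infty$. Then \eqref{EQ} has a global classical solution satisfying \eqref{MC} and \eqref{TAIL}.
\end{theorem}

Let $\gamma\ge1$, $\Gamma_{j,k}\le(jk)^\gamma$, and let $\varphi$ be bounded. According to \cite[Theorem~1.6]{AL}, if $\pin\in Y_{2\gamma,+}$ then there is exactly one classical solution with $\|\psi(t)\|_{2\gamma}\le\|\pin\|_{2\gamma}$ for all $t\ge0$. We prove that the exponent $2\gamma$ is optimal, and that no decay of the initial condition ensures uniqueness for all kernels.

\begin{theorem}\label{TH4}
There is a bounded fragment distribution, independent of $k$ and satisfying \eqref{LMC} and $n_{j,k}\ge2$, with the following property. In each of the two cases below, one can find a kernel satisfying \eqref{SYM} and $\pin\in Y_{1,+}$ for which \eqref{EQ} has uncountably many global classical solutions satisfying \eqref{MC} and \eqref{TAIL}.
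\begin{itemize}
\item[(i)] Given $\gamma\ge1$, it is required that $\Gamma_{j,k}\le(jk)^\gamma$ and $\pin\in Y_\sigma$ for all $\sigma\in[0,2\gamma)$.
\item[(ii)] Given a positive sequence $\omega$, it is required that $M_\omega(\pin)<\infty$.
\end{itemize}
\end{theorem}

Non-uniqueness caused by arbitrarily large clusters is known for Smoluchowski's coagulation equation, by an example of Norris \cite{Nor}. It is also known for linear fragmentation, where the additional solutions gain mass; see \cite{SLLM} for instance. The solutions in Theorem~\ref{TH4} conserve mass and branch off a stationary solution.

\medskip

Section~\ref{SEC2} contains the proofs of Theorem~\ref{TH1} and Theorem~\ref{TH2}(i). The truncation, the use of Helly's theorem, and the monotonicity of tails are taken from \cite{AGL1,AL}, in the spirit of \cite{BC}. The idea of bounding the tails of the reaction terms by the dissipation of a truncated weight comes from Lauren\c{c}ot's work on the Redner--ben-Avraham--Kahng system \cite{Lau}. Two further observations drive the proof. First, it is enough to control the collisions between clusters of one fixed size and very large clusters, which makes \eqref{OLD1} unnecessary. Second, the weight $i-1$ is no larger than the mass, yet each breakup lowers it by $n_{j,k}-1$. Non-existence is proved in Section~\ref{SEC3}. Theorems~\ref{TH3} and~\ref{TH4} are proved in Sections~\ref{SEC4} and~\ref{SEC5}, and Section~\ref{SEC6} deals with large times.

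\section{\textbf{Existence of Mild Solutions}}\label{SEC2}

We fix $\pin\in Y_{1,+}$ and set
\begin{equation*}
\varrho:=\|\pin\|_1,\qquad\tau_r:=\sum_{i=r}^\infty i\pin_i,\qquad r\ge1,
\end{equation*}
so that $\tau_r\le\varrho$ and $\tau_r\to0$ as $r\to\infty$. For $p\ge3$ we consider the finite system
\begin{equation}\label{TR}
\frac{d\psi_i^p}{dt}=\sum_{j=i+1}^p\sum_{k=1}^p\varphi_{i,j;k}\Gamma_{j,k}\psi_j^p\psi_k^p-(1-\delta_{i,1})\sum_{k=1}^p\Gamma_{i,k}\psi_i^p\psi_k^p,\qquad\psi_i^p(0)=\pin_i,
\end{equation}
for $1\le i\le p$, and we put $\psi^p_i\equiv0$ for $i>p$. The first lemma is \cite[Lemma~2.1]{AL}.

\begin{lemma}\label{LEM1}
The system \eqref{TR} has a unique global solution, which is non-negative. For every real sequence $w$,
\begin{equation}\label{WF}
\frac{d}{dt}M_w(\psi^p)=-\sum_{j=2}^p\sum_{k=1}^pD_{j,k}(w)\Gamma_{j,k}\psi_j^p\psi_k^p.
\end{equation}
In particular, $\|\psi^p(t)\|_1=\varrho-\tau_{p+1}$ and $0\le\psi_i^p(t)\le\varrho$ for $t\ge0$ and $i\ge1$.
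\end{lemma}

\begin{proof}
The vector field is polynomial, and its $i$-th component is non-negative on the face $\{\psi_i=0\}$ of $[0,\infty)^p$. There is thus a unique maximal solution, and it is non-negative. Exchanging the order of summation gives \eqref{WF}. For $w_i=i$ the right-hand side of \eqref{WF} vanishes by \eqref{LMC}, so that the solution is bounded and hence global.
\end{proof}

We express all estimates in terms of the collision counts
\begin{equation*}
N^p_{j,k}(t):=\int_0^t\Gamma_{j,k}\psi_j^p(s)\psi_k^p(s)\,ds,\qquad j,k\ge1.
\end{equation*}
They vanish when $\max\{j,k\}>p$, and $N^p_{j,k}=N^p_{k,j}$ by \eqref{SYM}.

\begin{lemma}\label{LEM2}
Let $p\ge3$, $t\ge0$, and $w\in\W$. For $r\ge1$, the sequence $w^r:=(w_i\mathbf{1}_{[r,\infty)}(i))_{i\ge1}$ belongs to $\W$ and
\begin{equation}\label{E1}
\sum_{i=r}^\infty w_i\psi_i^p(t)\le\sum_{i=r}^\infty w_i\pin_i.
\end{equation}
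For $r\ge2$,
\begin{align}
\sum_{j=r}^\infty\sum_{k=1}^\infty D_{j,k}(w)N^p_{j,k}(t)&\le\sum_{i=r}^\infty w_i\pin_i,\label{E2}\\
\sum_{j=r}^\infty\sum_{k=1}^\infty\varphi_{i,j;k}N^p_{j,k}(t)&\le\tau_r,\qquad1\le i<r,\label{E3}\\
\sum_{k=1}^\infty N^p_{r,k}(t)&\le\tau_r.\label{E4}
\end{align}
\end{lemma}

\begin{proof}
For $j\ge2$ and $k\ge1$, we have $D_{j,k}(w^r)=0$ if $j<r$ and
\begin{equation*}
D_{j,k}(w^r)=D_{j,k}(w)+\sum_{i=1}^{r-1}w_i\varphi_{i,j;k}\quad\text{if }j\ge r.
\end{equation*}
Hence $w^r\in\W$, and integrating \eqref{WF} with the weight $w^r$ gives
\begin{equation*}
\sum_{i=r}^\infty w_i\psi_i^p(t)+\sum_{j\ge\max\{r,2\}}\sum_{k=1}^\infty\Big(D_{j,k}(w)+\sum_{i=1}^{r-1}w_i\varphi_{i,j;k}\Big)N^p_{j,k}(t)\le\sum_{i=r}^\infty w_i\pin_i.
\end{equation*}
All terms are non-negative, which proves \eqref{E1} and \eqref{E2}. Now take $w_i=i$. Keeping a single index $i<r$ in the inner sum gives \eqref{E3}. Keeping only $j=r$, for which the inner sum equals $r$ by \eqref{LMC}, gives \eqref{E4}.
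\end{proof}

We next record the weights to which Lemma~\ref{LEM2} will be applied.

\begin{lemma}\label{LEM3}
Let $j\ge2$ and $k\ge1$.
\begin{itemize}
\item[(i)] If $w_i=i-1$, then $D_{j,k}(w)=n_{j,k}-1>0$.
\item[(ii)] If $w_i=i\ln i$, then $D_{j,k}(w)\ge1$.
\item[(iii)] If $w_i=i^\alpha$ with $\alpha>1$, then $D_{j,k}(w)\ge\kappa j^{\alpha-1}$, where $\kappa:=\min\{1,\alpha-1\}$.
\item[(iv)] $0\le g_j^-\le g_j^+\le j\ln j$ and $D_{j,k}(g^-)\le1\le D_{j,k}(g^+)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{LMC}. When $(w_i/i)_{i\ge1}$ is non-decreasing, \eqref{LMC} and \eqref{DW} give
\begin{equation*}
D_{j,k}(w)\ge j\Big(\frac{w_j}{j}-\frac{w_{j-1}}{j-1}\Big).
\end{equation*}
The right-hand side equals $-j\ln(1-1/j)\ge1$ in case (ii). In case (iii) it equals $j^\alpha[1-(1-1/j)^{\alpha-1}]$, and we use that $(1-x)^{\alpha-1}\le1-\kappa x$ for $x\in[0,1]$. As for (iv), if $0\le g_i^-\le g_i^+\le i\ln i$ for all $i<j$, then \eqref{GDEF} and (ii) give
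\begin{equation*}
0\le g_j^-\le g_j^+\le1+\sup_{k\ge1}\sum_{i=1}^{j-1}\varphi_{i,j;k}\,i\ln i\le j\ln j.
\end{equation*}
The first claim thus holds by induction, and the second one is immediate from \eqref{GDEF}.
\end{proof}

The following proposition reduces the existence problem to one estimate. That estimate need not be uniform with respect to $j$.

\begin{proposition}\label{PROP1}
Suppose that
\begin{equation}\label{TIGHT}
\lim_{r\to\infty}\,\sup_{p\ge3}\,\sum_{k=r}^\infty N^p_{j,k}(t)=0\qquad\text{for all }j\ge1\text{ and }t>0.
\end{equation}
Then the conclusion of Theorem~\ref{TH1} holds. In addition, the solution satisfies \eqref{E3} and \eqref{E4} with $N_{j,k}$ in place of $N^p_{j,k}$.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} Let $i\ge1$. By \eqref{E3} with $r=i+1$ and, when $i\ge2$, by \eqref{E4} with $r=i$,
\begin{equation*}
\int_0^\infty\Big|\frac{d\psi_i^p}{dt}(s)\Big|\,ds\le2\varrho.
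\end{equation*}
Since also $0\le\psi_i^p\le\varrho$, Helly's theorem \cite[Theorem~2.35]{Leo} and a diagonal argument provide a subsequence, not relabeled, and non-negative measurable functions $\psi_i$ such that $\psi_i^p(t)\to\psi_i(t)$ for all $i\ge1$ and $t\ge0$. By dominated convergence,
\begin{equation}\label{CV1}
\lim_{p\to\infty}N^p_{j,k}(t)=N_{j,k}(t):=\int_0^t\Gamma_{j,k}\psi_j(s)\psi_k(s)\,ds,\qquad j,k\ge1,\ t\ge0.
\end{equation}
By Fatou's lemma, \eqref{E1}, \eqref{E3}, and \eqref{E4} remain true in the limit. In particular, $\psi$ satisfies \eqref{TAIL}. Using \eqref{E1} and \eqref{TAIL} with the weight $(i)_{i\ge1}$, we find
\begin{equation*}
\|\psi^p(t)-\psi(t)\|_1\le\sum_{i=1}^{r-1}i|\psi_i^p(t)-\psi_i(t)|+2\tau_r.
\end{equation*}
Letting $p\to\infty$ and then $r\to\infty$ shows that $\psi^p(t)\to\psi(t)$ in $Y_1$, and \eqref{MC} follows from Lemma~\ref{LEM1}.

\emph{Step 2: the loss term.} Fix $j\ge1$ and $t>0$, and set $\eta_r:=\sup_p\sum_{k\ge r}N^p_{j,k}(t)$. Fatou's lemma gives $\sum_{k\ge r}N_{j,k}(t)\le\eta_r$. Therefore $\sum_kN_{j,k}(t)<\infty$ by \eqref{TIGHT}, and
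\begin{equation*}
\sum_{k=1}^\infty|N^p_{j,k}(t)-N_{j,k}(t)|\le\sum_{k=1}^{r-1}|N^p_{j,k}(t)-N_{j,k}(t)|+2\eta_r.
\end{equation*}
We deduce from \eqref{TIGHT} and \eqref{CV1} that
\begin{equation}\label{CV2}
\lim_{p\to\infty}\sum_{k=1}^\infty|N^p_{j,k}(t)-N_{j,k}(t)|=0,\qquad j\ge1.
\end{equation}

\emph{Step 3: the gain term.} Fix $i\ge1$, $t>0$, and $r>i+1$. For $j<r$ we use the bound $\varphi_{i,j;k}\le j$, which follows from \eqref{LMC}. For $j\ge r$ we use \eqref{E3} and its limit form. This gives
\begin{equation*}
\sum_{j=i+1}^\infty\sum_{k=1}^\infty\varphi_{i,j;k}|N^p_{j,k}(t)-N_{j,k}(t)|\le\sum_{j=i+1}^{r-1}j\sum_{k=1}^\infty|N^p_{j,k}(t)-N_{j,k}(t)|+2\tau_r.
\end{equation*}
The first term on the right-hand side involves finitely many values of $j$, so it tends to zero as $p\to\infty$ by \eqref{CV2}. Letting then $r\to\infty$, we obtain
\begin{equation}\label{CV3}
\lim_{p\to\infty}\sum_{j=i+1}^\infty\sum_{k=1}^\infty\varphi_{i,j;k}|N^p_{j,k}(t)-N_{j,k}(t)|=0.
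\end{equation}

\emph{Step 4: conclusion.} Definition~\ref{DEF}(ii) follows from Tonelli's theorem, the limit form of \eqref{E3} with $r=i+1$, and Step~2. Thanks to \eqref{CV2} and \eqref{CV3}, we may pass to the limit in the time-integrated form of \eqref{TR} and obtain \eqref{IF}. Each $\psi_i$ is then the primitive of a locally integrable function, hence continuous. Finally,
\begin{equation*}
\|\psi(t)-\psi(s)\|_1\le\sum_{i=1}^{r-1}i|\psi_i(t)-\psi_i(s)|+2\tau_r
\end{equation*}
for all $r\ge2$, so that $\psi\in C([0,\infty),Y_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
Fix $j\ge1$. We first check that (d) holds in all cases.
\begin{itemize}
\item In case (a), take $w_i=\lambda(i-1)$, with $\lambda>0$ such that $\lambda(n_{k,j}-1)\ge1$ for large $k$. By Lemma~\ref{LEM3}(i), $w\in\W$ and $D_{k,j}(w)\ge1$ for large $k$.
\item In case (b), take $w_i=\lambda i$ with $\lambda=\sup_k\Gamma_{j,k}/k$. Then $w\in\W$ and $\Gamma_{j,k}\le w_k$.
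\item In case (c), take $w_i=i\ln i$. By Lemma~\ref{LEM3}(ii), $w\in\W$ and $D_{k,j}(w)\ge1$ for $k\ge2$.
\end{itemize}
Each of these weights satisfies $M_w(\pin)<\infty$ and \eqref{CRIT}.

Now let $w$ be as in (d), and let $r\ge2$ be so large that \eqref{CRIT} holds for $k\ge r$. We multiply \eqref{CRIT} by $\psi_j^p\psi_k^p$, integrate over $(0,t)$, and sum over $k\ge r$. Using the symmetry $N^p_{j,k}=N^p_{k,j}$, the bound $\psi_j^p\le\varrho$, \eqref{E1}, and \eqref{E2}, we obtain
\begin{align*}
\sum_{k=r}^\infty N^p_{j,k}(t)&\le\int_0^t\psi_j^p(s)\sum_{k=r}^\infty w_k\psi_k^p(s)\,ds+\sum_{k=r}^\infty D_{k,j}(w)N^p_{k,j}(t)\\
&\le(1+\varrho t)\sum_{k=r}^\infty w_k\pin_k.
\end{align*}
The right-hand side does not depend on $p$ and tends to zero as $r\to\infty$. Thus \eqref{TIGHT} holds and Proposition~\ref{PROP1} applies.
\end{proof}

\begin{remark}\label{RMK2}
\upshape
By Lemma~\ref{LEM3}(iv), the choice $w=g^+$ satisfies (d) for every $j$ and every kernel as soon as $M_{g^+}(\pin)<\infty$.
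\end{remark}

\begin{proof}[Proof of Theorem~\ref{TH2}(i)]
If $\beta\le1$, then $\Gamma_{j,k}\le2A_1jk$ and Theorem~\ref{TH1}(b) applies. Assume now that $1<\alpha\le\beta$. We may suppose that $\varrho>0$, and we shall verify \eqref{TIGHT}. Since $N^p_{j,k}=0$ for $k>p$, finitely many values of $p$ may be discarded, and we only consider those for which $\tau_{p+1}\le\varrho/2$. Set
\begin{equation*}
\mu:=\alpha+\beta-1>\beta,\qquad\sigma:=\frac{\beta-1}{\mu-1}\in(0,1),\qquad y:=\|\psi^p\|_\alpha,\qquad Q:=\sum_{j=2}^pj^\mu\psi_j^p.
\end{equation*}
Then $\varrho/2\le y\le\varrho+Q$. By \eqref{WF}, Lemma~\ref{LEM3}(iii), and the lower bound $\Gamma_{j,k}\ge A_0j^\beta k^\alpha$,
\begin{equation*}
y'\le-A_0\kappa\,yQ\le0.
\end{equation*}
At any time when $Q>\varrho$, we have $y\le2Q$ and therefore
\begin{equation*}
Q^\sigma\le Q\Big(\frac y2\Big)^{\sigma-1}\le-\frac{2^{1-\sigma}}{A_0\kappa}\,y^{\sigma-2}y'=\frac{2^{1-\sigma}}{A_0\kappa(1-\sigma)}\frac{d}{dt}y^{\sigma-1}.
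\end{equation*}
The last expression is non-negative at all times, and $Q^\sigma\le\varrho^\sigma$ when $Q\le\varrho$. Consequently,
\begin{equation*}
\int_0^tQ(s)^\sigma\,ds\le C(t):=\varrho^\sigma t+\frac{2^{1-\sigma}}{A_0\kappa(1-\sigma)}\Big(\frac\varrho2\Big)^{\sigma-1},
\end{equation*}
and $C(t)$ does not depend on $p$. Since $\beta=(1-\sigma)+\sigma\mu$, H\"older's inequality and \eqref{E1} give $\sum_{k\ge r}k^\beta\psi_k^p\le\tau_r^{1-\sigma}Q^\sigma$ for $r\ge2$. As $\Gamma_{j,k}\le2A_1j^\beta k^\beta$, we conclude that
\begin{equation*}
\sum_{k=r}^\infty N^p_{j,k}(t)\le2A_1j^\beta\varrho\,C(t)\,\tau_r^{1-\sigma}.
\end{equation*}
This proves \eqref{TIGHT}, and Proposition~\ref{PROP1} completes the proof.
\end{proof}

\section{\textbf{Non-existence of Mild Solutions}}\label{SEC3}

For the kernels considered in this section, a mild solution performs a finite total number of collisions on some initial time interval, and its $g^-$-moment is finite at almost every time of that interval. Since a breakup lowers this moment by at most one, the moment must be finite initially. No conservation of mass is assumed.

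\begin{proposition}\label{PROP2}
Assume \eqref{SYM} and \eqref{LMC}. Suppose that there are positive sequences $(b_k)_{k\ge1}$ and $(c_j)_{j\ge1}$ and a constant $B>0$ such that
\begin{equation}\label{NE}
g_k^-\le Bb_k,\qquad c_jb_k\le\Gamma_{j,k}\le B(jb_k+kb_j),\qquad j,k\ge1.
\end{equation}
If $\pin\in Y_{1,+}$ and \eqref{EQ} has a mild solution on $[0,T)$ for some $T>0$, then $M_{g^-}(\pin)<\infty$.
\end{proposition}

\begin{proof}
Let $\psi$ be such a solution. We may assume that $\pin_m>0$ for some $m\ge2$, since otherwise $M_{g^-}(\pin)=0$. By continuity, there are $t_0\in(0,T)$ and $\eta>0$ such that $\psi_m\ge\eta$ on $[0,t_0]$. The lower bound in \eqref{NE} and Definition~\ref{DEF}(ii) with $i=m$ give
\begin{equation}\label{NE1}
\eta c_m\int_0^{t_0}M_b(\psi(s))\,ds\le\sum_{k=1}^\infty N_{m,k}(t_0)<\infty.
\end{equation}
By the upper bound in \eqref{NE},
\begin{equation*}
\mathcal N:=\sum_{j=1}^\infty\sum_{k=1}^\infty N_{j,k}(t_0)\le2B\sup_{s\in[0,T)}\|\psi(s)\|_1\int_0^{t_0}M_b(\psi(s))\,ds<\infty.
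\end{equation*}
It also follows from \eqref{NE1} that $M_b(\psi(t))<\infty$ for some $t\in(0,t_0)$, which we now fix.

Let $r\ge2$. We multiply \eqref{IF} by $g_i^-$, sum over $2\le i\le r$, and discard the non-negative gain terms with $j>r$. Recalling that $g_1^-=0$ and that $D_{j,k}(g^-)\le1$ by Lemma~\ref{LEM3}(iv), we obtain
\begin{equation*}
\sum_{i=2}^rg_i^-\psi_i(t)\ge\sum_{i=2}^rg_i^-\pin_i-\sum_{j=2}^r\sum_{k=1}^\infty D_{j,k}(g^-)N_{j,k}(t)\ge\sum_{i=2}^rg_i^-\pin_i-\mathcal N.
\end{equation*}
Letting $r\to\infty$ gives $M_{g^-}(\pin)\le BM_b(\psi(t))+\mathcal N<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH2}(ii)]
The existence statement follows from Theorem~\ref{TH1} and Remark~\ref{RMK2}. For the other one, take $b_k=k^\beta$ and $c_j=A_0j^\alpha$. Since $\alpha\le1$, \eqref{POW} gives
\begin{equation*}
c_jb_k\le\Gamma_{j,k}\le A_1(jb_k+kb_j).
\end{equation*}
Since $\beta>1$, Lemma~\ref{LEM3}(iv) gives $g_k^-\le k\ln k\le b_k/(\beta-1)$. Hence \eqref{NE} holds and Proposition~\ref{PROP2} applies.
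\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
Given a sequence $(\varepsilon_j)_{j\ge2}$ in $[0,1]$, define
\begin{equation*}
\varphi_{i,j;k}:=\varepsilon_j\delta_{i,1}+\frac{j-\varepsilon_j}{j-1}\delta_{i,j-1},\qquad1\le i<j,\ k\ge1.
\end{equation*}
This distribution satisfies \eqref{LMC}, is bounded by $2$, and has $n_{j,k}\ge1+\varepsilon_j$. By \eqref{GDEF}, the numbers $x_j:=g_j/j$ satisfy
\begin{equation}\label{REC}
x_1=0,\qquad x_j=\frac1j+\Big(1-\frac{\varepsilon_j}{j}\Big)x_{j-1},\qquad j\ge2.
\end{equation}

(i) Take $\varepsilon_j=0$. Then $x_j=\sum_{l=2}^j1/l\ge\ln j-1$, so that $M_g(\pin)=\infty$ whenever $\pin\in Y_{1,+}$ does not satisfy (c). We conclude by Theorem~\ref{TH2}(ii) with $(\alpha,\beta)=(0,2)$.

(ii) Take $\varepsilon_j=1/\ell_j$. If $x_{j-1}\le\ell_{j-1}$, then $x_{j-1}\le\ell_j$ and \eqref{REC} gives $x_j\le\ell_j$. By induction, $g_j\le j\ell_j$ for all $j\ge1$, so that \eqref{NE} holds with $b_k=k\ell_k$ and $c_j=B=1$.

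The sequence $(x_j)_{j\ge1}$ is unbounded. Otherwise $\varepsilon_jx_{j-1}\to0$, and then
\begin{equation*}
x_j-x_{j-1}=\frac{1-\varepsilon_jx_{j-1}}{j}\ge\frac1{2j}
\end{equation*}
for large $j$, which contradicts boundedness. We may thus pick $j_1<j_2<\cdots$ with $x_{j_n}\ge2^n$. Set $\pin_{j_n}=2^{-n}/j_n$ for $n\ge1$ and $\pin_i=0$ for all other $i$. Then $\|\pin\|_1=1$ and $M_g(\pin)=\infty$, and Proposition~\ref{PROP2} rules out mild solutions.

(iii) The condition is sufficient by Theorem~\ref{TH1} and Remark~\ref{RMK2}. It is necessary by Theorem~\ref{TH2}(ii), applied to $\Gamma_{j,k}=j^2+k^2$.
\end{proof}

\section{\textbf{Existence of Classical Solutions}}\label{SEC4}

\begin{proof}[Proof of Theorem~\ref{TH3}]
For each $j\ge1$, condition (d) of Theorem~\ref{TH1} holds with $w=(\Lambda_j\Lambda_i)_{i\ge1}$. There is thus a global mild solution $\psi$ satisfying \eqref{MC} and \eqref{TAIL}. By \eqref{TAIL} with $v=\Lambda$,
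\begin{equation*}
\sup_{t\ge0}\sum_{\max\{j,k\}\ge r}\Gamma_{j,k}\psi_j(t)\psi_k(t)\le2M_\Lambda(\pin)\sum_{l=r}^\infty\Lambda_l\pin_l,
\end{equation*}
and the right-hand side tends to zero as $r\to\infty$. For fixed $i$ the coefficients $\varphi_{i,j;k}$ are bounded, so both series in Definition~\ref{DEF}(ii) converge uniformly on $[0,\infty)$. Their terms are continuous, and hence so are their sums.
\end{proof}

\section{\textbf{Non-uniqueness of Classical Solutions}}\label{SEC5}

We construct a chain reaction. Initially, only clusters of sizes $2\cdot3^n$ are present, and they do not collide with each other. A cluster of size $3^n$ can split a cluster of size $2\cdot3^n$, and this collision produces more clusters of size $3^n$, as well as clusters of size $3^{n-1}$. If the rates are large enough, the reaction comes down from $n=\infty$ in finite time. The next lemma makes this precise.

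\begin{lemma}\label{LEM4}
Let $(a_n)_{n\ge1}$ and $(c_n)_{n\ge1}$ be positive sequences such that
\begin{equation}\label{THETA}
\Theta:=\sum_{n=1}^\infty\theta_n<\infty,\qquad\theta_n:=\frac{2}{a_nc_n}\ln\Big(1+\frac{c_n}{3c_{n+1}}\Big).
\end{equation}
Then the system
\begin{equation}\label{U}
u_n'=a_n(c_n-u_n)(u_n+3u_{n+1}),\qquad u_n(0)=0,\qquad n\ge1,
\end{equation}
has uncountably many solutions with $u_n\in C^1([0,\infty))$ and $0\le u_n\le c_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $p\ge1$, set $u^p_{p+1}\equiv c_{p+1}$ and define $u_p^p,u^p_{p-1},\dots,u_1^p$ successively by solving the scalar problems \eqref{U}. If $u^p_{n+1}$ is continuous and non-negative, then $0$ is a subsolution and $c_n$ is a solution of the $n$-th differential equation. By downward induction, each $u_n^p$ is therefore global and
\begin{equation}\label{UB}
0\le u_n^p\le c_n,\qquad0\le(u_n^p)'\le a_nc_n(c_n+3c_{n+1}),\qquad1\le n\le p.
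\end{equation}

We claim that $u_n^p\ge c_n/2$ on $[s_n,\infty)$ for $1\le n\le p+1$, where $s_n:=\sum_{m=n}^p\theta_m$. This is true for $n=p+1$. Assume that it holds for $n+1$ and that $u_n^p(s_n)<c_n/2$. Since $u_n^p$ is non-decreasing, $u_n^p<c_n/2$ on $[s_{n+1},s_n]$. On this interval, whose length is $\theta_n$, we then have
\begin{equation*}
(u_n^p)'\ge\frac{a_nc_n}{2}\Big(u_n^p+\frac32c_{n+1}\Big).
\end{equation*}
Integration gives
\begin{equation*}
u_n^p(s_n)+\frac32c_{n+1}\ge\frac32c_{n+1}\,e^{a_nc_n\theta_n/2}=\frac32c_{n+1}+\frac{c_n}2,
\end{equation*}
a contradiction. The claim follows, and in particular $u_1^p(\Theta)\ge c_1/2$ for all $p\ge1$.

By \eqref{UB}, the Arzel\`a--Ascoli theorem, and a diagonal argument, there is a subsequence along which $u_n^p\to u_n$ locally uniformly on $[0,\infty)$ for every $n$. Passing to the limit in the integral form of the equations shows that $u=(u_n)_{n\ge1}$ is a $C^1$ solution to \eqref{U}, with $0\le u_n\le c_n$ and $u_1(\Theta)\ge c_1/2$.

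Since $u_n(0)=u_n'(0)=0$ for all $n$, the function $t\mapsto u((t-s)_+)$ is also a $C^1$ solution to \eqref{U} for every $s\ge0$. If two of these solutions coincided, there would be $h>0$ such that $u_1(t)=u_1((t-h)_+)$ for all $t\ge0$. Iterating this identity would give $u_1\equiv0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH4}]
For $1\le i<j$ and $k\ge1$, define
\begin{equation*}
\varphi_{i,j;k}:=\begin{cases}2\delta_{i,j/2}&\text{if $j$ is even},\\3\delta_{i,j/3}&\text{if $j$ is a power of $3$},\\\delta_{i,1}+\delta_{i,j-1}&\text{otherwise}.\end{cases}
\end{equation*}
This distribution is bounded by $3$ and satisfies \eqref{LMC} and $n_{j,k}\ge2$. Let $(a_n)$ and $(c_n)$ be positive sequences satisfying \eqref{THETA} and $\sum_n3^nc_n<\infty$. We set
\begin{equation*}
\Gamma_{3^n,2\cdot3^n}=\Gamma_{2\cdot3^n,3^n}:=a_n,\qquad\pin_{2\cdot3^n}:=c_n,\qquad n\ge1,
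\end{equation*}
all other entries of $\Gamma$ and $\pin$ being zero. With $R_n:=a_n\psi_{3^n}\psi_{2\cdot3^n}$, the system \eqref{EQa} reads
\begin{equation*}
\psi_1'=3R_1,\qquad\psi_{3^n}'=R_n+3R_{n+1},\qquad\psi_{2\cdot3^n}'=-R_n,\qquad n\ge1,
\end{equation*}
and $\psi_i'=0$ for all other $i$. For any solution $u$ given by Lemma~\ref{LEM4}, put
\begin{equation*}
\psi_1:=3u_1,\qquad\psi_{3^n}:=u_n+3u_{n+1},\qquad\psi_{2\cdot3^n}:=c_n-u_n,\qquad n\ge1,
\end{equation*}
and $\psi_i:=0$ for all other $i$. Then $\psi$ is non-negative and $R_n=u_n'$, so that $\psi$ solves \eqref{EQ} pointwise. Each series in Definition~\ref{DEF}(ii) has finitely many non-zero terms, and different $u$ give different $\psi$.

We next check \eqref{MC} and \eqref{TAIL}. Let $v\in\W$ with $M_v(\pin)<\infty$. The definitions of $\W$ and $\varphi$ give $v_{2\cdot3^n}\ge2v_{3^n}$ and $v_{3^n}\ge3v_{3^{n-1}}$ for $n\ge1$. Since $0\le u_n\le c_n$, the series $\sum_nu_nv_{2\cdot3^n}$, $\sum_nu_nv_{3^n}$, and $\sum_nu_nv_{3^{n-1}}$ converge, and
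\begin{equation*}
M_v(\psi(t))=M_v(\pin)-\sum_{n=1}^\infty u_n(t)\big(v_{2\cdot3^n}-v_{3^n}-3v_{3^{n-1}}\big)\le M_v(\pin).
\end{equation*}
Equality holds for $v_i=i$, which is \eqref{MC}. Applying the inequality to the truncated weights $v^r\in\W$ of Lemma~\ref{LEM2} gives \eqref{TAIL}. Thus $\psi$ is a global classical solution with the required properties, and it remains to choose $(a_n)$ and $(c_n)$.

(i) Take $a_n=9^{\gamma n}$ and $c_n=n^29^{-\gamma n}$. Then $\Gamma_{j,k}\le(jk)^\gamma$ and
\begin{equation*}
\|\pin\|_\sigma=2^\sigma\sum_{n=1}^\infty n^23^{(\sigma-2\gamma)n}<\infty\qquad\text{for }\sigma<2\gamma,
\end{equation*}
which includes $\sigma=1$. Moreover, $\theta_n\le2n^{-2}\ln(1+9^\gamma)$, so that \eqref{THETA} holds.

(ii) Take $c_n=2^{-n}/(3^n+\omega_{2\cdot3^n})$. Then $\sum_n3^nc_n$ and $M_\omega(\pin)$ are finite, and we choose $a_n$ such that $\theta_n=2^{-n}$.
\end{proof}

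\section{\textbf{Large Time Behavior}}\label{SEC6}

The convergence result \cite[Proposition~5.1]{AL}, which is based on \cite[Proposition~4.1]{LW}, extends to the solutions built in Section~\ref{SEC2}.

\begin{proposition}\label{PROP3}
Let $\psi$ be a solution provided by Proposition~\ref{PROP1}. There is $\psi^\infty\in Y_{1,+}$ with $\|\psi^\infty\|_1=\|\pin\|_1$ such that
\begin{equation*}
\lim_{t\to\infty}\|\psi(t)-\psi^\infty\|_1=0,\qquad\Gamma_{j,k}\psi_j^\infty\psi_k^\infty=0\quad\text{for }j\ge2,\ k\ge1.
\end{equation*}
In particular, if $\Gamma_{j,j}>0$ for all $j\ge2$, then $\psi_i^\infty=\|\pin\|_1\delta_{i,1}$ for $i\ge1$.
\end{proposition}

\begin{proof}
The bounds \eqref{E3} and \eqref{E4} hold for $\psi$ and do not depend on $t$. The right-hand side of \eqref{EQa} thus belongs to $L^1((0,\infty))$, and each $\psi_i(t)$ has a limit $\psi_i^\infty$ as $t\to\infty$. Since $\sum_{i\ge r}i\psi_i(t)\le\tau_r$ for all $t\ge0$, the convergence takes place in $Y_1$, and \eqref{MC} passes to the limit. Finally, for $j\ge2$ and $k\ge1$, the function $\Gamma_{j,k}\psi_j\psi_k$ is integrable on $(0,\infty)$ by \eqref{E4}, so that its limit at infinity is zero.
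\end{proof}

\end{document}
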